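\documentclass[11pt,reqno]{amsproc}

\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\GG}{\mathcal G}
\newcommand{\erf}{\operatorname{Erf}}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[A short proof of blowup for Prandtl]{A short proof of finite time blowup in the Prandtl equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kukavica, Vicol, and Wang proved that real-analytic solutions of the Prandtl equations with the outer flow of van Dommelen and Shen can blow up in finite time. We derive their theorem from one pointwise identity, integrated against an explicit weight. The proof uses no boundary lift, maximum principle, or sign condition, and it gives an explicit blowup criterion and an explicit bound on the life span.
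\end{abstract}

\maketitle

\section{Introduction}

The velocity $(u,v)$ in a two-dimensional boundary layer is governed by the Prandtl system
\begin{align}
&\partial_t u-\partial_{yy}u+u\partial_x u+v\partial_y u=-\partial_x P^E \label{eq:P:1}\\
&\partial_x u+\partial_y v=0 \label{eq:P:2}\\
&u|_{y=0}=v|_{y=0}=0,\qquad u|_{y\to\infty}=U^E, \label{eq:P:3}
\end{align}
where $x\in\TT=\RR/2\pi\mathbb Z$ and $y\in\RR_+=[0,\infty)$. For the outer Euler velocity and pressure we take
\begin{align}
U^E=\kappa\sin x,\qquad -\partial_xP^E=\frac{\kappa^2}{2}\sin(2x),
\label{eq:Euler}
\end{align}
with $\kappa\in\RR$. Van Dommelen and Shen~\cite{VDS} observed numerically that a boundary layer driven by this flow becomes singular. Kukavica, Vicol, and Wang~\cite[Theorem~1.2]{KVW} proved that, for each $\kappa\neq0$, a large class of real-analytic data leads to blowup in finite time.

Our purpose is to give a short proof of their theorem, in the following quantitative form. Analytic data, and analytic and classical solutions, are defined in Section~\ref{sec:local}.

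\begin{theorem}[\bf Blowup with an explicit criterion]
\label{thm:main}
Let $\kappa\in\RR$ and $K=18+2|\kappa|$. Let $u_0$ be an analytic datum which is odd in $x$ and satisfies
\begin{align}
\GG_0:=-\int_0^\infty \partial_xu_0(0,y)\,\frac{y}{(1+y^2)^{3/2}}\,dy>K.
\label{eq:criterion}
\end{align}
Then the unique analytic solution of \eqref{eq:P:1}--\eqref{eq:Euler} with datum $u_0$ blows up in finite time: its maximal time of existence obeys
\begin{align*}
T^*\leq T_0:=\frac{4}{\GG_0-K}.
\end{align*}
More generally, whether or not $u_0$ is analytic, \eqref{eq:criterion} rules out any classical solution on $[0,T_0]$ for which $u$ is odd in $x$ and $\partial_xu|_{x=0}$ is bounded.
\end{theorem}

\begin{remark}[\bf The class of initial conditions]
\label{rem:data}
Condition \eqref{eq:criterion} is a single linear inequality, so it defines an open half-space of odd analytic data. The data treated in~\cite{KVW} are odd, and have
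\[
-\partial_xu_0(0,y)=a_0(y)-\kappa\erf(y/2),
\]
where $a_0>0$ for $y>0$ and $\int_0^\infty a_0\widetilde w\,dy$ is sufficiently large. Their weight $\widetilde w$ is continuous, $O(y)$ at the origin, and $O(y^{-2})$ at infinity. Thus $\widetilde w\leq Cy(1+y^2)^{-3/2}$, and
\[
\GG_0\geq \frac1C\int_0^\infty a_0\widetilde w\,dy-|\kappa|.
\]
Hence Theorem~\ref{thm:main} contains their result. For their model datum
\begin{align}
u_0(x,y)=\bigl(\kappa\erf(y/2)-Ay^2e^{-y^2}\bigr)\sin x
\label{eq:example}
\end{align}
it suffices that $A\geq33(6+|\kappa|)$; see Section~\ref{sec:w}.
\end{remark}

\begin{remark}[\bf Earlier proofs]
Blowup for $\kappa=0$ is due to E and Engquist~\cite{EE}, who introduced the restriction of odd solutions to the axis $x=0$. The proof for $\kappa\neq0$ in~\cite{KVW} starts from the same restriction. It adds to $-\partial_xu|_{x=0}$ the solution of a forced heat equation, shows that this lift is increasing and concave, and deduces a minimum principle for the sum. A Riccati inequality is then obtained for a weighted average of the sum, with a weight glued from three pieces and adapted to a cutoff. The extensions to thermal and geophysical boundary layers in~\cite{WZ,WW} also rest on a positivity lemma and a specially constructed weight. A much finer result is due to Collot, Ghoul, Ibrahim, and Masmoudi~\cite{CGIM}, who construct a stable blowup profile on the axis for $\kappa=0$ by a long perturbative analysis, and indicate that it should extend to~\eqref{eq:Euler}.
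\end{remark}

\begin{remark}[\bf What is borrowed and what is new]
We take the restriction to the axis from~\cite{EE}. From~\cite{KVW} we take the plan of proving a Riccati inequality for a weighted displacement thickness, which is a form of Kaplan's method~\cite{Kaplan}; our weight also behaves like theirs at $0$ and at $\infty$. The new step is the use of \eqref{eq:key:1}--\eqref{eq:key:2} below. After multiplication by $y$, the nonlinearity is a square minus the derivative of a flux, and the flux has a \emph{local} upper bound. This makes the nonlinearity coercive on functions of either sign, so that it absorbs the viscosity and the pressure directly. The two devices involved are old ones: multiplication by $y$ appears in the moment of momentum relation of boundary layer theory~\cite{TL}, and completing a square is a standard way to prove Hardy inequalities.
\end{remark}

\begin{remark}[\bf The meaning of blowup]
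As in~\cite{EE,KVW}, the argument bounds the life span of solutions with large data. It does not locate or describe the first singularity. In particular, it makes no claim about the impulsively started flow computed in~\cite{VDS}, whose singularity is observed away from the axis (see the discussion in~\cite[Section~1.1]{CGIM}).
\end{remark}

Section~\ref{sec:proof} contains the proof of Theorem~\ref{thm:main}. The calculus facts about the weight which it uses are checked in Section~\ref{sec:w}.

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

\subsection{Local solutions}
\label{sec:local}
By \eqref{eq:P:2}--\eqref{eq:P:3} we have $v=-\int_0^y\partial_xu\,dy'$, so it is enough to specify $u$. A solution on $[0,T]$ is \emph{classical} if $u$ and $\partial_xu$ are continuous on $[0,T]\times\TT\times\RR_+$, and their derivatives $\partial_t,\partial_x,\partial_y,\partial_{yy}$ are continuous on $(0,T]\times\TT\times\RR_+$.

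We call $u_0$ an \emph{analytic datum} if $u_0|_{y=0}=0$ and, for some $\sigma,\mu>0$ and $\theta\in(0,\pi/4)$, it extends holomorphically to $\{|\operatorname{Im}x|<\sigma\}\times\{|\arg y|<\theta\}$, with
\begin{align}
|\partial_y^j(u_0-U^E)|\leq Ce^{-\mu\operatorname{Re}y},\qquad j=0,1,2.
\label{eq:analytic}
\end{align}
The function \eqref{eq:example} is an example. An \emph{analytic solution} on $[0,T]$ is a classical solution such that each $u(t)$ is an analytic datum, with constants independent of $t\in[0,T]$.

The only result we quote is the local well-posedness theorem of Sammartino and Caflisch~\cite{SC}: \emph{each analytic datum gives rise to a unique analytic solution on some interval $[0,T]$ with $T>0$}. (It is written there for $x\in\RR$, and we use it on $\TT$, just as~\cite{KVW} does. For data with less regularity or decay in $y$, see~\cite{LCS,KV}.) It serves only to provide the solution named in the first assertion of Theorem~\ref{thm:main}. Let $T^*$ be the supremum of such times $T$.

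The map $u(t,x,y)\mapsto-u(t,-x,y)$ preserves \eqref{eq:P:1}--\eqref{eq:Euler}, so by uniqueness an odd datum has an odd solution. By Cauchy's estimate, $\partial_xu$ is bounded on $[0,T]\times\TT\times\RR_+$ for each $T<T^*$. Both assertions of the theorem therefore reduce to the following claim.

\medskip
\noindent\emph{If $u$ is an odd classical solution on $[0,T]$, if $\partial_xu|_{x=0}$ is bounded, and if \eqref{eq:criterion} holds, then $T<T_0$.}

\subsection{The equation on the axis}
Fix such a solution, and set
\[
b(t,y)=-\partial_xu(t,0,y),\qquad V(t,y)=v(t,0,y)=\int_0^yb(t,y')\,dy'.
\]
Oddness gives $u=\partial_yu=0$ at $x=0$. Differentiating \eqref{eq:P:1} in $x$ at $x=0$, we thus find
\begin{align}
\partial_tb=\partial_{yy}b+b^2-V\partial_yb-\kappa^2,\qquad b|_{y=0}=0.
\label{eq:b}
\end{align}

\subsection{A Riccati inequality for a Lyapunov functional}

\subsubsection{The weight}
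Define
\begin{align*}
\rho(y)=(1+y^2)^{-3/2},\qquad w(y)=y\rho(y),\qquad \GG(t)=\int_0^\infty b(t,y)w(y)\,dy.
\end{align*}
Direct computation (Section~\ref{sec:w}) gives
\begin{align}
-3\rho\leq y\rho'\leq0,\qquad |w''|\leq9w,\qquad \int_0^\infty w\,dy=1.
\label{eq:w}
\end{align}
Since $b$ is bounded and continuous, $\GG$ is continuous on $[0,T]$, with $\GG(0)=\GG_0$.

\subsubsection{The pointwise identity}
Let $J=yVb-\frac12V^2$. Since $\partial_yV=b$, we have $\partial_yJ=y(b^2+V\partial_yb)$, that is,
\begin{align}
y(b^2-V\partial_yb)=2yb^2-\partial_yJ.
\label{eq:key:1}
\end{align}
Moreover,
\begin{align}
J=\tfrac12y^2b^2-\tfrac12(yb-V)^2\leq\tfrac12y^2b^2.
\label{eq:key:2}
\end{align}
We multiply \eqref{eq:b} by $w=y\rho$ and use \eqref{eq:key:1} to get
\begin{align*}
w\,\partial_tb=\partial_y\Phi+2wb^2+\rho'J+w''b-\kappa^2w,
\qquad\text{where}\quad \Phi=w\,\partial_yb-w'b-\rho J.
\end{align*}
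By \eqref{eq:w} and \eqref{eq:key:2},
\[
\rho'J\geq\tfrac12y^2\rho'b^2\geq-\tfrac32wb^2
\qquad\text{and}\qquad
w''b\geq-9w|b|\geq-\tfrac14wb^2-81w.
\]
As $2-\frac32-\frac14=\frac14$ and $81+\kappa^2\leq\frac14K^2$, we conclude that
\begin{align}
w\,\partial_tb\geq\partial_y\Phi+\tfrac14(b^2-K^2)\,w.
\label{eq:pointwise}
\end{align}

\subsubsection{Integration}
Integrate \eqref{eq:pointwise} over $[s,t]\times[0,R]$, where $0<s<t\leq T$. At $y=0$ we have $w=b=J=0$, so $\Phi=0$. Since $b$ is bounded, $V=O(y)$ and $J=O(y^2)$, so $w'b+\rho J=O(1/R)$ at $y=R$, uniformly in time. The remaining boundary term is $w(R)B'(R)$, where $B(y)=\int_s^tb(\tau,y)\,d\tau$. Since $B$ is bounded, the mean value theorem gives $R_n\in(n,n+1)$ with $B'(R_n)$ bounded, and then $w(R_n)B'(R_n)\to0$.

We let $R=R_n\to\infty$, and then $s\to0$. The Cauchy--Schwarz inequality and \eqref{eq:w} give $\int_0^\infty b^2w\,dy\geq\GG^2$, and therefore
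\begin{align}
\GG(t)\geq\GG_0+\frac14\int_0^t\bigl(\GG(\tau)^2-K^2\bigr)\,d\tau,\qquad 0\leq t\leq T.
\label{eq:Riccati}
\end{align}

\subsection{End of the proof}
Write the right side of \eqref{eq:Riccati} as $K+H(t)$. Then $H\in C^1([0,T])$, $H(0)=\GG_0-K>0$, and $\GG\geq K+H$. As long as $H>0$, we have
\[
H'=\tfrac14(\GG^2-K^2)\geq\tfrac14H^2.
\]
Hence $H$ increases and stays positive on $[0,T]$, and $(1/H)'\leq-1/4$. It follows that
\[
0<\frac1{H(T)}\leq\frac1{\GG_0-K}-\frac T4,
\]
so $T<T_0$. This proves the claim, and with it Theorem~\ref{thm:main}.\qed

\section{Properties of the weight $w$}
\label{sec:w}

Differentiating $\rho=(1+y^2)^{-3/2}$ and $w=y\rho$, we obtain
\[
y\rho'=-\frac{3y^2}{1+y^2}\,\rho,\qquad
w'=\frac{1-2y^2}{(1+y^2)^{5/2}},\qquad
w''=\frac{6y^2-9}{(1+y^2)^2}\,w.
\]
Since $|6y^2-9|\leq9(1+y^2)$, the first two statements in \eqref{eq:w} follow. The third holds because $w$ is the derivative of $-(1+y^2)^{-1/2}$.

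It remains to check the constant in Remark~\ref{rem:data}, which is not needed for the theorem. Substitute $z=y^2$ and apply Jensen's inequality to the probability density $ze^{-z}$, whose mean is $2$. This gives
\[
\int_0^\infty y^2e^{-y^2}w\,dy=\frac12\int_0^\infty(1+z)^{-3/2}\,ze^{-z}\,dz\geq\frac1{6\sqrt3}>\frac1{11}.
\]
For the datum \eqref{eq:example} with $A\geq33(6+|\kappa|)$, we thus have $\GG_0>A/11-|\kappa|\geq K$.

\end{document}
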